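# Optimal Neumann habitats of arbitrary volume always meet the boundary, but need not be connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the positive principal eigenvalue of an indefinite weight Neumann problem over favourable sets $D$ of prescribed volume. For small volume, Mazzoleni, Pellacci and Verzini proved that the eigenfunction has a single maximum, located on the boundary, that $D$ is connected, and that $\mathcal H^{N-1}(\partial D\cap\partial\Omega)\ge c|D|^{(N-1)/N}$. We decide all three properties for arbitrary volume. The contact estimate holds for every admissible volume in every bounded Lipschitz domain, and every component of $D$ meets the boundary in a set of positive area. The other two properties fail in general. In $C^2$ convex domains $D$ has at most $N$ components, and in a ball it is connected.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected open set with Lipschitz boundary and outer normal $\mathbf n$. Fix $\beta>0$ and put $m_E=1_E-\beta1_{\Omega\setminus E}$. Call $\delta$ *admissible* if $0<\delta<\beta|\Omega|/(1+\beta)$. For such $\delta$ let
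$$
\Lambda(\delta)=\min\left\{\frac{\int_\Omega|\nabla\varphi|^2}{\int_\Omega m_E\varphi^2}:\ E\subset\Omega,\ |E|=\delta,\ \varphi\in H^1(\Omega),\ \int_\Omega m_E\varphi^2>0\right\}.
$$
This is the optimal survival threshold in the diffusive logistic model. The minimum is positive and attained [LY, LLNP]. An optimal pair $(D,u)$, with $u>0$, satisfies
$$
-\Delta u=\Lambda(\delta)\,m_Du\ \text{ in }\Omega,\qquad \partial_{\mathbf n}u=0\ \text{ on }\partial\Omega .
$$
Moreover $D=\{x\in\Omega:u(x)>\tau\}$ up to a null set, for some $\tau>0$. We always use this open representative.

### Previous results

Mazzoleni, Pellacci and Verzini [MPV] proved that if $\partial\Omega\in C^{2,\alpha}$ and $\delta<\delta_0(\Omega,\beta)$, then $D$ is close to a half-ball and:

- **(P1)** $u$ has a unique local maximum point, and it lies on $\partial\Omega$;
- **(P2)** $D$ is connected;
- **(P3)** $\mathcal H^{N-1}(\partial D\cap\partial\Omega)\ge c\,\delta^{(N-1)/N}$, with a universal $c>0$.

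They describe these properties as widely expected but unknown for arbitrary $\delta$; see also [MNP, Open Problem 1].

The strongest later result for general domains is due to Ferreri, Mazzoleni, Pellacci and Verzini [FMPV]. As $\delta\to0$, the set $D$ concentrates at points of maximal mean curvature and, if $\partial\Omega\in C^{3,\alpha}$, is nearly spherical in $C^{1,1}$. Interior regularity for related optimal sets is studied in [FMP].

For arbitrary $\delta$, the results I know on the location of $D$ concern special domains. Optimizers are monotone in intervals, boxes and cylinders [LY, LLNP, AC]. In a ball of dimension $2$, $3$ or $4$, the concentric ball is not optimal [LLNP].

### New results

**Theorem 1.** *Let $\Omega$ be a bounded Lipschitz domain, let $\delta$ be any admissible volume, and let $(D,u)$ be optimal.*

1. *Every connected component of $D$ contains $\Omega\cap B_r(x)$ for some $x\in\partial\Omega$ and $r>0$.*
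2. *There is $c=c(\Omega,\beta)>0$, independent of $\delta$ and $D$, such that*
$$
\mathcal H^{N-1}(\partial D\cap\partial\Omega)\ \ge\ \mathcal H^{N-1}(\{u>\tau\}\cap\partial\Omega)\ \ge\ c\,\delta^{(N-1)/N}.
$$

**Theorem 2.** *Suppose in addition that $\Omega$ is convex and of class $C^2$. Then the vectors*
$$
\int_{\partial U\cap\partial\Omega\cap\{u>\tau\}}\mathbf n\,d\mathcal H^{N-1},\qquad U\text{ a component of }D,
$$
*are linearly independent. In particular $D$ has at most $N$ components. If $\Omega$ is a ball, in any dimension, then $D$ is connected and is not symmetric about the centre.*

**Theorem 3.** *Let $N\ge2$ and $\beta>0$.*

- **(a)** *For every $n\ge 2$ and every $0<\theta<\min\{\frac12,\frac\beta{1+\beta}\}$ there is a smooth domain, diffeomorphic to a ball, in which every optimal set of volume $\theta|\Omega|$ has at least $n$ components. Its eigenfunction has at least $n$ local maxima.*
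- **(b)** *There are a smooth domain and an admissible $\delta$ for which every optimal $u$ satisfies $\max_{\partial\Omega}u<\max_{\overline\Omega}u$.*
- **(c)** *For every $\eta>0$ there are a smooth domain and an admissible $\delta$ for which every optimal set satisfies $\mathcal H^{N-1}(\partial D\cap\partial\Omega)<\eta\,\delta^{(N-1)/N}$.*

So (P3) extends to all volumes, with a constant that must then depend on $\Omega$. Both halves of (P1) fail in general, as does (P2). I do not settle whether $D$ is connected in every convex domain.

### Method

We use a second variation of the kind found in [MW, CKT] and sum it over translations. This classical device is normally applied to the derivatives of the solution, and then it needs convexity [CH, SZ]. Baker, Loss and Stolz [BLS] used it to show that a smooth potential of fixed shape prefers the boundary of a strictly convex domain.

The new step is to test with the derivatives of the *whole-space* potential generated by one component of $D$. The energy of that potential outside $\Omega$ replaces the curvature term, and it has the right sign for every $\Omega$.

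The counterexamples use classical thin tubes. The geometry of (b) is suggested by counterexamples to the hot spots conjecture [BW, DHT].

## 2. Second variation and a Gauss–Green formula

Fix an optimal pair. Put
$$
\lambda=\Lambda(\delta),\qquad k^2=\lambda\beta,\qquad \kappa=\lambda+k^2,
$$
and normalize $u$ so that $\kappa\tau=1$. Define
$$
a(\varphi)=\int_\Omega|\nabla\varphi|^2+k^2\varphi^2,\qquad Q(\varphi)=a(\varphi)-\kappa\int_D\varphi^2 .
$$
The equation says that $Q(u,\cdot)=0$. It follows that $Q(\chi u)=\int u^2|\nabla\chi|^2$ for Lipschitz $\chi$. Optimality says that
$$
a(\varphi)\ge\kappa\int_E\varphi^2\qquad\text{for all }\varphi\in H^1(\Omega)\text{ and }|E|\le\delta. \tag{1}
$$
Consequently, if $F\in L^2(\Omega)$ vanishes outside such a set $E$, and $a(p)\le\int Fp$, then
$$
\int Fp\le 2\int Fp-a(p)\le\int_E(2Fp-\kappa p^2)\le\frac1\kappa\int F^2. \tag{2}
$$

We have $u\in W^{2,q}_{\rm loc}(\Omega)$ for all $q<\infty$. Since $\Delta u\ne0$ a.e., the sets $\{u=\tau\}$ and $\{\nabla u=0\}$ are null. Flattening $\partial\Omega$ locally and reflecting evenly gives an equation $-\operatorname{div}(A\nabla u)=\lambda m_Du$ with $A$ bounded and uniformly elliptic. Hence the De Giorgi–Nash–Moser estimates [GT, Chapter 8] hold up to the boundary, and $u$ is continuous and positive on $\overline\Omega$.

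Let $G=\{x\in\Omega:\nabla u\ne0\}$, and split the free boundary into
$$
\Gamma=G\cap\{u=\tau\},\qquad Z=(\Omega\setminus G)\cap\{u=\tau\}.
$$
The set $\Gamma$ is a $C^1$ hypersurface, on which $D$ has outer normal $\nu=-\nabla u/|\nabla u|$. On $\Gamma$ define the measures
$$
d\mu=|\nabla u|^{-1}d\mathcal H^{N-1},\qquad d\omega=|\nabla u|\,d\mathcal H^{N-1}.
$$

**Lemma 4.** *The measure $\mu$ is finite. For bounded $\varphi\in H^1(\Omega)\cap C(\Omega)$ and $\zeta\in L^2(\mu)$ with $\int\zeta\,d\mu=0$,*
$$
Q(\varphi)-2\int\varphi\zeta\,d\mu+\int\zeta^2d\mu\ \ge\ 0. \tag{3}
$$

*Proof.* We may assume $\Gamma\neq\emptyset$. First let $\zeta\in C^1_c(G)$ have zero mean. Suppose $\zeta_t\to\zeta$ uniformly as $t\downarrow0$, with supports in a fixed compact subset of $G$. Using $u$ as a local coordinate, we get for every continuous $H$
$$
\frac1t\int_\Omega\big(1_{\{u+t\zeta_t>\tau\}}-1_D\big)\,H\Big(x,\frac{u-\tau}t\Big)dx\ \longrightarrow\ \int_\Gamma\int_{-\zeta(x)}^0H(x,s)\,ds\,d\mu(x). \tag{4}
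$$
Fix $\zeta_0\in C_c^1(G)$ with $\int\zeta_0\,d\mu=1$. By (4) with $H=1$ and the intermediate value theorem, there are $s_t\to0$ such that $E_t=\{u+t(\zeta+s_t\zeta_0)>\tau\}$ has measure $\delta$. By (1),
$$
0\le a(u+t\varphi)-\kappa\int_{E_t}(u+t\varphi)^2=t^2Q(\varphi)-\kappa\int(1_{E_t}-1_D)\big((u+t\varphi)^2-\tau^2\big).
$$
The set $E_t\triangle D$ has measure $O(t)$, and on it the last factor equals $2\tau(u-\tau+t\varphi)+O(t^2)$. Divide by $t^2$ and use (4) with $H=s+\varphi(x)$. Since $\kappa\tau=1$, this gives (3). By density, (3) holds for all compactly supported $\zeta\in L^2(\mu)$ of zero mean.

Suppose that $\mu(\Gamma)=\infty$. Then some $x_0\in\overline\Omega$ satisfies $\mu(B_r(x_0))=\infty$ for all $r>0$. Given $M$, choose a compact set $K_1\subset\Gamma\setminus\{x_0\}$ with $\mu(K_1)\ge M$. Put $r=\frac12\operatorname{dist}(x_0,K_1)$, and choose a compact set $K_2\subset\Gamma\cap B_r(x_0)$ with $\mu(K_2)\ge M$.

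Let $\varphi$ be a standard cutoff, equal to $1$ on $B_r(x_0)$ and to $0$ outside $B_{2r}(x_0)$. As $N\ge2$, we have $Q(\varphi)\le C$ independently of $r$. Take
$$
\zeta=\frac M2\Big(\frac{1_{K_2}}{\mu(K_2)}-\frac{1_{K_1}}{\mu(K_1)}\Big).
$$
Then (3) gives $0\le C-M+M/2$, which is false for large $M$. So $\mu$ is finite, and the general case of (3) follows by density. ∎

Let $U$ be a union of components of $D$, and put
$$
\Gamma_U=\Gamma\cap\partial U,\qquad \Sigma_U=\partial U\cap\partial\Omega\cap\{u>\tau\},\qquad z_U=(u-\tau)1_U .
$$
Near a point of $\Gamma_U$, the set $U$ coincides with $D$. Near a point of $\Sigma_U$ it coincides with $\Omega$, because $\Omega$ is locally connected at its boundary. Thus $\Sigma_U$ is relatively open in $\partial\Omega$. Also $z_U\in H^1(\Omega)$, its gradient is $1_U\nabla u$, and its trace is $(u-\tau)1_{\Sigma_U}$.

**Lemma 5.** *We have $\omega(\Gamma_U)\le\lambda\int_Uu$. For $X\in W^{1,q}(\Omega;\mathbb R^N)$ with $q>N$,*
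$$
\int_U\operatorname{div}X=\int_{\Gamma_U}X\cdot\nu\,d\mathcal H^{N-1}+\int_{\Sigma_U}X\cdot\mathbf n\,d\mathcal H^{N-1}. \tag{5}
$$

*Proof. Step 1: the flux.* Testing the equation with $\min(z_U/t,1)$ gives
$$
\frac1t\int_{U\cap\{u<\tau+t\}}|\nabla u|^2\le\lambda\int_Uu .
$$
Using $u$ as a coordinate near $\Gamma_U$ and letting $t\downarrow0$ proves the first claim. In particular,
$$
\mathcal H^{N-1}(\Gamma)\le\big(\mu(\Gamma)\,\omega(\Gamma)\big)^{1/2}<\infty .
$$

*Step 2: $\mathcal H^{N-1}(Z)=0$.* Let $\chi\in C_c^\infty(\Omega)$. Let $\vartheta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The field $\chi\,\vartheta(|\nabla u|/\varepsilon)\nabla u$ has compact support in $G$, so the divergence theorem on $D$ applies to it. The term containing $\vartheta'$ is bounded by $C|\chi||D^2u|1_{\{0<|\nabla u|<2\varepsilon\}}$, which tends to $0$ in $L^1$. Hence
$$
\int_D\operatorname{div}(\chi\nabla u)=-\int\chi\,d\omega .
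$$
This says that $\Delta z_D=\omega-\lambda u1_D$. Since $|u-\tau|=2z_D-(u-\tau)$, we obtain
$$
\Delta|u-\tau|=2\omega-\lambda|m_D|u\qquad\text{in }\Omega. \tag{6}
$$

Let $x_0\in Z$. The spherical means of $|u-\tau|$ about $x_0$ are nonnegative and tend to $0$ with the radius. Their derivative at radius $r$ has the sign of the mass that the measure (6) gives to $B_r(x_0)$. So this mass is nonnegative along some sequence $r\downarrow0$, and along it $\omega(B_r(x_0))\ge cr^N$.

Since $u\in C^{1,3/4}_{\rm loc}$ and $\nabla u(x_0)=0$, we have $|\nabla u|^2\le Cr^{3/2}$ on $B_r(x_0)$. Therefore $\mu(B_r(x_0))\ge cr^{N-3/2}$ along the sequence. The finite measure $\mu$ thus has infinite upper $(N-1)$-density at every point of $Z$. By [AFP, Theorem 2.56], $\mathcal H^{N-1}(Z)=0$.

*Step 3: if $x_0\in\partial\Omega$ and $u(x_0)=\tau$, then $\Omega\setminus D$ does not have density zero at $x_0$.* Suppose it does. Flatten and reflect, with $x_0$ as the origin. Put $v=u-\tau$, $E=\{v\le0\}$ and $\mathcal L=-\operatorname{div}(A\nabla\cdot)$. Then $v(0)=0$, the set $E$ has density zero at $0$, and
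$$
\mathcal Lv\ge\lambda\tau-C1_E .
$$
Let $h_r,T_r\in H^1_0(B_r)$ solve $\mathcal Lh_r=C1_E$ and $\mathcal LT_r=1$. After scaling, the $L^q$–$L^\infty$ estimate gives $0\le h_r\le o(r^2)$, and the weak Harnack inequality gives $T_r(0)\ge cr^2$.

Put $M(r)=\sup_{B_r}v^-$. The function $(v+h_r)^-$ is a subsolution in $B_r$ and is at most $M(r)1_E$. Local boundedness of subsolutions gives
$$
M(r/2)\le o(1)M(r)+o(r^2),
$$
and iteration yields $M(r)=o(r^2)$. By comparison, $v+h_r+M(r)\ge\lambda\tau T_r$ in $B_r$. At the origin this reads $o(r^2)\ge cr^2$, a contradiction.

*Step 4.* The boundary $\partial U\subset\Gamma_U\cup Z\cup\partial\Omega$ has finite $\mathcal H^{N-1}$ measure. So $U$ has finite perimeter in $\mathbb R^N$ [AFP, Proposition 3.62]. At almost every point of $\partial\Omega$ in the reduced boundary of $U$, both $U$ and $\Omega$ have density $1/2$. By Step 3, $u>\tau$ there. The reduced boundary of $U$ is therefore $\Gamma_U\cup\Sigma_U$ up to an $\mathcal H^{N-1}$-null set. De Giorgi's Gauss–Green theorem gives (5) for smooth $X$, and the general case follows by approximation. ∎

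## 3. Contact with the boundary

Theorems 1 and 2 both come from the following inequality.

**Proposition 6.** *Let $U_1,\dots,U_n$ be disjoint unions of components of $D$, and let $\alpha_1,\dots,\alpha_n\in\mathbb R$. Put*
$$
F=\kappa u\sum_j\alpha_j1_{U_j\cup\Sigma_{U_j}}\ \text{ on }\overline\Omega,\qquad b=\sum_j\alpha_j\int_{\Sigma_{U_j}}\mathbf n\,d\mathcal H^{N-1}.
$$
*Let $p\in W^{2,q}(\Omega)$, $q>N$, satisfy $-\Delta p+k^2p=F$ in $\Omega$, with no boundary condition. Set*
$$
\mathcal R(p)=-\int_\Omega F\Delta p-\int_\Omega\big(|D^2p|^2+k^2|\nabla p|^2\big).
$$
*Then*
$$
\mathcal R(p)+k^2\Big(\frac1\kappa\int_\Omega F^2-\int_\Omega Fp\Big)\ \le\ 2|b|\,\|\nabla p\|_\infty-2\int_{\partial\Omega}F\,\partial_{\mathbf n}p . \tag{7}
$$

*Proof.* Write $\Gamma_j,\Sigma_j,z_j$ for the objects attached to $U_j$. Let $\zeta=\alpha_j\nabla u$ on $\Gamma_j$, and $\zeta=0$ on the rest of $\Gamma$. By Lemma 5, $\zeta\in L^2(\mu;\mathbb R^N)$. Formula (5) for constant fields gives $\int\zeta\,d\mu=b$.

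Apply (3) to $\partial_ip$ and to $\zeta_i$ minus its $\mu$-average, and sum over $i$. Subtracting the average does not increase the $L^2$ norm, so
$$
0\le\int_\Omega\big(|D^2p|^2+k^2|\nabla p|^2\big)-\kappa\int_D|\nabla p|^2-2\int\nabla p\cdot\zeta\,d\mu+\int|\zeta|^2d\mu+2|b|\|\nabla p\|_\infty. \tag{8}
$$
By Lemma 5,
$$
-2\int\nabla p\cdot\zeta\,d\mu+\int|\zeta|^2d\mu\le\sum_j\Big[2\alpha_j\Big(\int_{U_j}\Delta p-\int_{\Sigma_j}\partial_{\mathbf n}p\Big)+\lambda\alpha_j^2\int_{U_j}u\Big].
$$
On $U_j$ we have $-|\nabla p|^2\le-2\alpha_j\nabla p\cdot\nabla z_j+\alpha_j^2|\nabla z_j|^2$. Testing the equation with $z_j$ gives $\int|\nabla z_j|^2=\lambda\int uz_j$. Integrating by parts, we get
$$
-\kappa\int_D|\nabla p|^2\le\sum_j\Big[2\alpha_j\Big(\int_{U_j}\kappa z_j\Delta p-\int_{\Sigma_j}\kappa z_j\partial_{\mathbf n}p\Big)+\lambda\alpha_j^2\int_{U_j}\kappa z_ju\Big].
$$
Add the last two inequalities and use $1+\kappa z_j=\kappa u$ on $U_j\cup\Sigma_j$. The right sides add up to
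$$
2\int_\Omega F\Delta p-2\int_{\partial\Omega}F\partial_{\mathbf n}p+\frac\lambda\kappa\int_\Omega F^2 .
$$
So (8) gives
$$
0\le-\mathcal R(p)+\int_\Omega F\Delta p+\frac\lambda\kappa\int_\Omega F^2-2\int_{\partial\Omega}F\partial_{\mathbf n}p+2|b|\|\nabla p\|_\infty .
$$
Substituting $\Delta p=k^2p-F$ and $\lambda/\kappa-1=-k^2/\kappa$ proves (7). ∎

### Proof of Theorem 1(1)

Let $U$ be a nonempty union of components of $D$, and let $F=\kappa u1_U$, extended by zero to $\mathbb R^N$. Let $\Phi_k$ be the decaying fundamental solution of $-\Delta+k^2$, and put $w=\Phi_k*F$. Then $w>0$ and $w\in W^{2,q}(\mathbb R^N)$ for $1<q<\infty$. Integration by parts in $\mathbb R^N$ gives
$$
\int_{\mathbb R^N}\big(|\nabla w|^2+k^2w^2\big)=\int Fw,\qquad \int_{\mathbb R^N}\big(|D^2w|^2+k^2|\nabla w|^2\big)=-\int F\Delta w .
$$
By the first identity, $a(w)\le\int Fw$. So (2) shows that the bracket in (7) is nonnegative for $p=w$. By the second identity,
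$$
\mathcal R(w)=\int_{\mathbb R^N\setminus\Omega}\big(|D^2w|^2+k^2|\nabla w|^2\big).
$$
Since $\kappa u>1$ on $\Sigma_U$, inequality (7) yields
$$
\int_{\mathbb R^N\setminus\Omega}|D^2w|^2\ \le\ 4\,\|\nabla w\|_\infty\int_{\Sigma_U}\kappa u\,d\mathcal H^{N-1}. \tag{9}
$$
The left side is positive, because $\Delta w=k^2w>0$ outside $\overline\Omega$. Hence $\Sigma_U\ne\emptyset$. Near any point of $\Sigma_U$, the set $U$ coincides with $\Omega$. ∎

### Proof of Theorem 1(2)

Take $U=D$ and put $\rho=\delta^{1/N}$. In this proof, positive constants $c,C$ depend only on $\Omega$ and $\beta$.

*Step 1: the right side of (9).* Testing with the Dirichlet eigenfunction of a ball of radius $c\rho$ in $\Omega$ gives $\lambda\le C\rho^{-2}$.

Let $P$ be a maximum point of $u$. For a suitable $C$, the set $\Omega\cap B_{C\rho}(P)$ has measure greater than $\delta$, so it contains a point where $u\le\tau$. Apply Harnack's inequality, up to the boundary, along a chain of boundedly many balls of radius comparable to $\rho$. This gives $\max u\le C\tau$, so $1\le F\le C$ on $D$.

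Since $|\nabla\Phi_k(x)|\le C|x|^{1-N}$ uniformly in $k$, it follows that $\|\nabla w\|_\infty\le C\rho$. The right side of (9) is thus at most $C\rho\,\mathcal H^{N-1}(\Sigma_D)$. It remains to prove
$$
\int_{\mathbb R^N\setminus\Omega}|D^2w|^2\ge c\,\delta. \tag{10}
$$

*Step 2: small $\delta$.* The embedding $W^{1,1}(\Omega)\subset L^{N/(N-1)}(\Omega)$, applied to $\varphi^2$, gives
$$
\int_E\varphi^2\le C|E|^{1/N}\|\varphi\|_2\big(\|\varphi\|_2+\|\nabla\varphi\|_2\big). \tag{11}
$$
We have $\beta\|u\|_2^2\le(1+\beta)\int_Du^2$ and $\|\nabla u\|_2^2\le\lambda\|u\|_2^2$. So (11) implies $\lambda\ge c\rho^{-2}$ for small $\delta$. Thus $\lambda$, $k^2$ and $\kappa$ are all comparable to $\rho^{-2}$.

We use the solution of the whole-space problem in [MPV, Section 2]. There is $I=I(N,\beta)>0$ such that
$$
\int_{\mathbb R^N}|\nabla\varphi|^2\ge I|E|^{-2/N}\int_{\mathbb R^N}(1_E-\beta1_{E^c})\varphi^2
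$$
for all $\varphi\in H^1(\mathbb R^N)$ and $0<|E|<\infty$. Equality holds when $E$ is a ball and $\varphi$ is a certain bounded positive radial function.

Centre such a pair, with $|E|=2\delta$, at a fixed point where $\partial\Omega$ has a tangent plane. Restrict it to $\Omega$ and correct the volume by $o(\delta)$. The rescaled domains converge to a half-space, so dominated convergence gives $\limsup_{\delta\to0}\rho^2\Lambda(\delta)\le2^{-2/N}I$. Hence, for small $\delta$,
$$
Q(\varphi)\ge(1-\lambda\rho^2/I)\|\nabla\varphi\|_2^2\ge c\|\nabla\varphi\|_2^2\qquad\text{for }\varphi\in H^1_0(\Omega).
$$
By (11) and Young's inequality, we also have $Q(\varphi)\ge\frac12k^2\|\varphi\|_2^2-C\|\nabla\varphi\|_2^2$. Combining the two bounds gives
$$
Q(\varphi)\ge c\rho^{-2}\|\varphi\|_2^2 \tag{12}
$$
for $\varphi\in H_0^1(\Omega)$. By (11), there is a small $c_0>0$ such that (12) also holds for every $\varphi\in H^1(\Omega)$ with $|D\cap\operatorname{supp}\varphi|\le c_0\delta$.

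Take a smooth partition $\sum\chi_l^2=1$ of $\mathbb R^N$ with supports of diameter less than $K\rho$ and with $\sum|\nabla\chi_l|^2\le C(K\rho)^{-2}$. Then
$$
\sum_lQ(\chi_lu)\le C(K\rho)^{-2}\|u\|_2^2 .
$$
For a large fixed $K$, some $\chi_lu$ must therefore violate (12). The support of that $\chi_l$ contains a point $x_0\in\partial\Omega$, and $|D\cap B_{K\rho}(x_0)|\ge c_0\delta$.

Since $\Phi_k(x)=k^{N-2}\Phi_1(kx)$, we get $w\ge c\rho^2$ on $B_{K\rho}(x_0)$. So $\Delta w=k^2w\ge c$ on $B_{K\rho}(x_0)\setminus\overline\Omega$. This set has measure at least $c\delta$, because $\partial\Omega$ is Lipschitz. This proves (10) for $\delta\le\delta_0(\Omega,\beta)$.

*Step 3: $\delta\ge\delta_0$.* Now $k\le C$. Fix $R$ with $\Omega\subset B_R$. The quantity $-r^{N-1}\Phi_k'(r)$ is a positive, bounded, continuous function of $kr\in[0,\infty)$. Hence, for $|x'|<R$ and $t\ge2R$,
$$
-\partial_1w(2R,x')\ge c\int F,\qquad |\partial_1w(t,x')|\le C(t-R)^{1-N}\int F .
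$$
So $\partial_1w$ changes by at least $c\delta$ along each segment $[2R,R']\times\{x'\}$, for a fixed large $R'$. By the Cauchy–Schwarz inequality, the left side of (10) is at least $c\delta^2\ge c\delta_0\delta$. ∎

## 4. Convex domains: proof of Theorem 2

Let $U_1,\dots,U_n$ be distinct components. Suppose that $b=0$ for some $\alpha\ne0$, in the notation of Proposition 6. Let $p$ solve $-\Delta p+k^2p=F$ with $\partial_{\mathbf n}p=0$. By Reilly's formula [G, Theorem 3.1.1.1],
$$
\mathcal R(p)=\int_\Omega\big((\Delta p)^2-|D^2p|^2\big)=\int_{\partial\Omega}\mathrm{II}(\nabla p,\nabla p)\ge0,
$$
where $\mathrm{II}\ge0$ is the second fundamental form. The bracket in (7) is nonnegative by (2), and the right side of (7) is zero. So both terms on the left vanish. This has three consequences.

- Equality holds in (2) with $E=D$, so $Q(p)=0$. Hence $p$ is a nonzero multiple of $u$.
- We have $\mathrm{II}(\nabla u,\nabla u)=0$ on $\partial\Omega$. Choose a nonempty connected open set $W\subset\partial\Omega$ on which $\mathrm{II}$ is positive definite. On $W$ we have $\nabla u=0$, and $u$ is constant.
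- Each of the $N$ instances of (3) used to prove (7) is an equality. Varying $\varphi$ there gives $Q(\partial_iu,\psi)=0$ for all smooth $\psi$ that vanish on $\Gamma$.

Suppose $u\ne\tau$ on $W$. Near a point of $W$, the weight $m_D$ is a constant $m$ and $\Gamma$ is absent. By the last two items, the extension of $\partial_iu$ by zero solves $\Delta\varphi+\lambda m\varphi=0$ in a full ball. It is therefore analytic, and so vanishes identically. This contradicts $|\{\nabla u=0\}|=0$.

Suppose $u=\tau$ on $W$. Extend $u$ by $\tau$ across $W$. The extension is locally in $W^{2,q}$ for all $q<\infty$. Step 2 of Lemma 5 applies to it, with $|m_D|1_\Omega$ in place of $|m_D|$ in (6), and gives $\mathcal H^{N-1}(W)=0$. This is also a contradiction, and linear independence is proved.

Now let $\Omega$ be a ball centred at $0$. Linear independence gives $\int_{\Sigma_D}\mathbf n\ne0$. So $u$ is not even, and $D\neq-D$ by simplicity of the principal eigenvalue.

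For connectedness we use polarization, as in [BWW]. Let $S$ be the Neumann inverse of $-\Delta+k^2$, and let $f=\kappa u1_D$, so that $u=Sf$. By (2), $f$ maximizes $\int gSg$ among its rearrangements $g$.

Take a hyperplane $H$ through $0$, bounding a half-ball $\Omega^+$. Split $f=f_e+f_o$ into its even and odd parts across $H$. Replacing $f_o$ by the odd function equal to $|f_o|$ on $\Omega^+$ gives a rearrangement of $f$. On odd functions, $S$ acts as the inverse in $\Omega^+$ with a Dirichlet condition on $H$, and this operator is positivity improving. Maximality therefore forces $f_o$ to have one sign in $\Omega^+$. By the strong maximum principle and Hopf's lemma, the odd part of $u$ either vanishes identically or has a strict sign on $\overline{\Omega^+}\setminus H$.

Let $P$ maximize $u$ on $\partial\Omega$. If $x,y\in\partial\Omega$ and $|x-P|<|y-P|$, apply the above to the hyperplane bisecting $x$ and $y$. It gives $u(x)\ge u(y)$. Hence $\Sigma_D$ is connected. It is also the disjoint union of the open sets $\Sigma_U$ over the components $U$, and these sets are nonempty by Theorem 1. So $D$ has one component. ∎

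## 5. Counterexamples: proof of Theorem 3

### Chambers joined by thin tubes

Let $A_0,\dots,A_n$ be balls or spherical shells with disjoint closures. Join $A_0$ to each $A_j$, $j\ge1$, by $n_j\ge1$ segments. The segments are disjoint and have a common length $L$. They meet the closed chambers only at their endpoints, and do so orthogonally.

For one segment, choose coordinates $(y,t)\in\mathbb R^{N-1}\times\mathbb R$ in which it is $\{0\}\times[0,L]$, and put $e=\nabla t$. Near its ends, $A_0=\{t<h_0(y)\}$ and $A_j=\{t>h_1(y)\}$, where $h_0=O(|y|^2)$ and $h_1=L+O(|y|^2)$. The tube $T$ is the union of the cylinder $\{|y|<\varepsilon,\ h_0\le t\le h_1\}$ and the two fillets
$$
\big\{\varepsilon\le|y|<2\varepsilon,\ \ 0\le\min(t-h_0(y),\,h_1(y)-t)<\varepsilon f(|y|/\varepsilon)\big\}.
$$
The fixed decreasing profile $f:[1,2]\to[0,1]$ is chosen so that the union $\Omega_\varepsilon$ of chambers and tubes is smooth. Let $\sigma$ be the cross-sectional area of the cylinder divided by $L$. On $T$ put $\ell=(t-h_0)/(h_1-h_0)$. Then
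$$
|T|=L^2\sigma(1+o(1)),\qquad \nabla\ell=e/L+O(\varepsilon),
$$
and the fillets have volume $o(\sigma)$.

Let $\delta_\varepsilon\to\delta$, where $0<\delta<\frac\beta{1+\beta}\sum|A_j|$. For $d=(d_j)$ with $0\le d_j\le|A_j|$ and $\sum d_j=\delta$, put $M_j=(1+\beta)d_j-\beta|A_j|$. Note that $\sum M_j<0$. For $\xi\in\mathbb R^{n+1}$ define
$$
\mathcal E(\xi)=\sum_{j\ge1}n_j(\xi_j-\xi_0)^2,\qquad \Lambda_*=\inf_{d,\xi}\Big\{\frac{\mathcal E(\xi)}{\sum M_j\xi_j^2}:\ \sum M_j\xi_j^2>0\Big\}.
$$
In each example some $M_j$ can be made positive, so $\Lambda_*<\infty$.

Let $(D_\varepsilon,u_\varepsilon)$ be any optimal pairs of volume $\delta_\varepsilon$ in $\Omega_\varepsilon$, with eigenvalues $\lambda_\varepsilon$. In this section we normalize $\|u_\varepsilon\|_2=1$. Let $\xi_j^\varepsilon$ be the mean of $u_\varepsilon$ on $A_j$, and let $A_j'$ be $\overline{A_j}$ with the endpoints of the segments removed.

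**Lemma 7.** *Every sequence $\varepsilon\to0$ has a subsequence with the following properties.*

1. *$|D_\varepsilon\cap A_j|\to d_j$, and $u_\varepsilon\to\xi_j>0$ in $H^1(A_j)$ and locally uniformly on $A_j'$. The pair $(d,\xi)$ attains $\Lambda_*$, and $\lambda_\varepsilon/\sigma\to\Lambda_*>0$. Moreover*
$$
n_j(\xi_j-\xi_0)=\Lambda_*M_j\xi_j\quad(j\ge1),\qquad \sum_{j\ge0}M_j\xi_j=0. \tag{13}
$$
2. *Suppose $n=1$. Fix $j\in\{0,1\}$, and let $p_1,\dots,p_J$ be the endpoints on $\partial A_j$. Then $v_\varepsilon=(u_\varepsilon-\xi_j^\varepsilon)/(\lambda_\varepsilon\xi_j)$ converges locally uniformly on $A_j'$ to a function $v\in L^1(A_j)$ of zero mean. For bounded $g$ of zero mean,*
$$
\int_{A_j}vg=\int_{A_j}\bar m\,\psi_g-\frac{M_j}J\sum_{l=1}^J\psi_g(p_l). \tag{14}
$$
*Here $\bar m$ is the weak-star limit of $m_{D_\varepsilon}$, and $\psi_g$ is the zero-mean Neumann solution of $-\Delta\psi_g=g$ in $A_j$.*

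*Proof.* (1) Test functions that are constant on chambers and affine in $\ell$ on tubes give $\limsup\lambda_\varepsilon/\sigma\le\Lambda_*$. Hence $\|\nabla u_\varepsilon\|_2^2\le\lambda_\varepsilon=O(\sigma)$, and $\|u_\varepsilon-\xi_j^\varepsilon\|_{H^1(A_j)}^2=O(\sigma)$. Pass to a subsequence along which $\xi_j^\varepsilon\to\xi_j$, $|D_\varepsilon\cap A_j|\to d_j$ and $\lambda_\varepsilon/\sigma\to\Lambda'\le\Lambda_*$.

The trace embedding into $L^s(\partial A_j)$ for some $s>2$, together with Hölder's inequality, gives
$$
\int_{\partial A_j\cap\overline T}|u_\varepsilon-\xi_j^\varepsilon|^2=o(\sigma).
$$
Integrating along lines parallel to $e$ in a tube from $A_0$ to $A_j$, we obtain
$$
\int_Tu_\varepsilon^2=O(\sigma),\qquad \int_T\partial_tu_\varepsilon=L\sigma(\xi_j-\xi_0)+o(\sigma).
$$
Therefore $\sum|A_j|\xi_j^2=1$, and
$$
\int_T\Big|\nabla u_\varepsilon-\frac{\xi_j-\xi_0}Le\Big|^2=\int_T|\nabla u_\varepsilon|^2-\sigma(\xi_j-\xi_0)^2+o(\sigma). \tag{15}
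$$
Sum (15) over the tubes and use $\int|\nabla u_\varepsilon|^2=\lambda_\varepsilon\int m_{D_\varepsilon}u_\varepsilon^2$. This gives $\mathcal E(\xi)\le\Lambda'\sum M_j\xi_j^2$.

Since $\sum M_j\xi_j^2\ge0>\sum M_j$, the vector $\xi$ is not constant, so $\mathcal E(\xi)>0$. The definition of $\Lambda_*$ now forces equality. Thus $\Lambda'=\Lambda_*>0$, the pair $(d,\xi)$ is optimal, and the left side of (15) is $o(\sigma)$.

The equations (13) are the Euler–Lagrange equations in $\xi$. They show that if one entry of the nonnegative vector $\xi$ vanishes, then all do. So all entries are positive. Locally uniform convergence follows from local estimates for the Neumann problem.

(2) Let $\psi\in C^1(\overline{A_j})$. Extend it by zero to the other chamber, and affinely in $t$ along the tubes, using the factor $\ell$ or $1-\ell$. Test the equation with this extension. Since the left side of (15) is $o(\sigma)$, we find
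$$
\int_{A_j}\nabla v_\varepsilon\cdot\nabla\psi=\int_{A_j}m_{D_\varepsilon}\psi-\frac{\xi_j-\xi_{1-j}}{\Lambda_*\xi_j}\sum_l\psi(p_l)+o(1)\|\psi\|_{C^1}.
$$
By (13), the coefficient of the sum is $M_j/J$. Take $\psi=\psi_g$ and use $\|\psi_g\|_{C^1}\le C\|g\|_q$ for $q>N$. Then $v_\varepsilon$ is bounded in $L^{q/(q-1)}(A_j)$, and its weak limit satisfies (14). On compact subsets of $A_j'$, the Laplacian of $v_\varepsilon$ is bounded and the Neumann condition holds. So the convergence is locally uniform. ∎

Lemma 7 applies to every sequence of optimizers. By the usual subsequence argument, each conclusion below therefore holds for all optimizers once $\varepsilon$ is small.

### (a) Many components

Let $A_0$ be a ball of volume $1-\theta-\eta$. Let $A_1,\dots,A_n$ be balls of volume $(\theta+\eta)/n$, each joined to $A_0$ by one long radial segment. Then $\Omega_\varepsilon$ is diffeomorphic to a ball. Take $\delta_\varepsilon=\theta|\Omega_\varepsilon|$, so that $\delta=\theta$.

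We first solve the discrete problem for $\eta=0$. Put
$$
\gamma=\frac\theta{\beta(1-\theta)},\qquad x=1-\gamma,\qquad \Lambda_0=\frac{nx}\theta,\qquad \Psi(s)=\frac{s^2}{1-s}.
$$
The hypotheses on $\theta$ say that $\gamma<1$ and $\beta\gamma<1$. For any $d$, the numbers $x_j=\Lambda_0M_j$, $j\ge1$, lie in $[-\beta x,x]$. Also $-\Lambda_0\sum_{j\ge0}M_j=n\Psi(x)$. Completing squares gives
$$
\mathcal E(\xi)-\Lambda_0\sum_{j\ge0}M_j\xi_j^2=\sum_{j\ge1}\Big[(1-x_j)\Big(\xi_j-\frac{\xi_0}{1-x_j}\Big)^2+\big(\Psi(x)-\Psi(x_j)\big)\xi_0^2\Big].
$$
The function $\Psi$ is convex on $(-\infty,1)$, and $\Psi(-\beta x)<\Psi(x)$ is equivalent to $\beta\gamma<1$. So the right side is nonnegative, and it vanishes for some $\xi\ne0$ exactly when all $x_j=x$. Thus $\Lambda_*=\Lambda_0$, and the only optimal $d$ fills $A_1,\dots,A_n$.

As $\eta\to0$, we have $\limsup\Lambda_*\le\Lambda_0$. Hence limits of discrete optimizers with $|\xi|=1$ are optimal for $\eta=0$. We may therefore fix $\eta>0$ so small that every optimal $d$ has $M_j>0$ for all $j\ge1$. By (13), $\xi_j>\xi_0$ for these $j$.

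Choose $s$ with $\xi_0<s<\min_{j\ge1}\xi_j$. Then $|\{u_\varepsilon>s\}|\to\theta+\eta>\delta$, so $D_\varepsilon\subset\{u_\varepsilon>s\}$ for small $\varepsilon$. By locally uniform convergence, $D_\varepsilon$ misses the part of $A_0$ outside small fixed balls around the endpoints. This part separates $A_1,\dots,A_n$ from one another in $\Omega_\varepsilon$. Each $A_j$, $j\ge1$, meets $D_\varepsilon$, because $d_j>0$.

Hence $D_\varepsilon$ has at least $n$ components. Maximizing $u_\varepsilon$ over the closure of each gives $n$ distinct local maxima. ∎

### (b) An interior maximum

Let $A_1=B_1$, $A_0=\{2<|x|<R\}$ and $\delta_\varepsilon=\delta=|B_1|$. Choose $R$ so that $(1+\beta)\delta<\beta|A_0|$. Join the chambers by the segments $[p_l,2p_l]$, where $p_1,\dots,p_J$ are distinct points of the unit sphere $\mathbb S$.

Here $M_0<0$, so (13) gives $M_1>0$ and $\xi_1>\xi_0$. Since $D_\varepsilon$ is a superlevel set of measure $|A_1|$, it fills $A_1$ in the limit. Thus $\bar m=1$ on $A_1$.

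By (14), $v$ solves $-\Delta v=1$ in $B_1$, with Neumann data consisting of a mass $-|B_1|/J$ at each $p_l$. In terms of the Poisson kernel $\mathcal P$ of the ball,
$$
v(x)=v(0)-\frac{|x|^2}{2N}-\frac{|B_1|}J\sum_lK(x,p_l),\qquad K(x,y)=\int_0^1\Big(\mathcal P(sx,y)-\frac1{\mathcal H^{N-1}(\mathbb S)}\Big)\frac{ds}s .
$$
The kernel $K$ is bounded below and, by Fatou's lemma, lower semicontinuous on $\overline{B_1}\times\mathbb S$. It satisfies $K(y,y)=+\infty$ and $\int_{\mathbb S}K(x,y)\,dy=0$.

Let the points $p_l$ become equidistributed as $J\to\infty$. Lower semicontinuity and compactness give
$$
\liminf_{J\to\infty}\ \inf_{x\in\mathbb S}\ \frac1J\sum_lK(x,p_l)\ge0 .
$$
Fix $J$ such that $v\le v(0)-\frac1{4N}$ on $\mathbb S$. Then fix $r<\frac12$ such that the closed balls $\overline{B_r(p_l)}$ are disjoint and $v\le v(0)-2$ on their intersections with $\overline{B_1}$. Put
$$
O_l=T_l\cup\big(A_1\cap B_r(p_l)\big)\cup\big(A_0\cap B_r(2p_l)\big).
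$$
By Lemma 7, $u_\varepsilon<u_\varepsilon(0)$ on $\partial\Omega_\varepsilon\setminus\bigcup_l\overline{O_l}$ for small $\varepsilon$.

It remains to bound $u_\varepsilon$ on $O_l$. Let $M=\max u_\varepsilon$. In the coordinates of the $l$-th tube, the function
$$
u_\varepsilon+\tfrac12\lambda_\varepsilon M\big(t-\tfrac12\big)^2
$$
is subharmonic in $O_l$. On $\partial O_l\cap\partial\Omega_\varepsilon$ its normal derivative is $\lambda_\varepsilon M(t-\frac12)\,e\cdot\mathbf n$, which is nonpositive by the construction of the tube. So its maximum is attained on the closure $C_l$ of the two spherical caps $\partial O_l\cap\Omega_\varepsilon$. Hence
$$
\sup_{O_l}u_\varepsilon\le\max_{C_l}u_\varepsilon+\tfrac12\lambda_\varepsilon M .
$$
Outside the sets $O_l$ we have $u_\varepsilon\le\xi_1+o(1)$, so this first shows that $M\le2\xi_1$.

On the cap in $A_0$, $u_\varepsilon\to\xi_0<\xi_1$. On the cap in $A_1$, $u_\varepsilon\le u_\varepsilon(0)-(2-o(1))\lambda_\varepsilon\xi_1$. Therefore $\sup_{O_l}u_\varepsilon<u_\varepsilon(0)$. We conclude that $\max_{\partial\Omega_\varepsilon}u_\varepsilon<u_\varepsilon(0)$. ∎

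### (c) No constant works for all domains

For small $r>0$, let $A_1=B_r$ and $A_0=\{2r<|x|<1\}$, joined by one radial segment. Take $\delta_\varepsilon=\delta=r$. Let $v^r$ be any limit on $A_0$ given by Lemma 7(2). We claim that, for small $r$,
$$
\min_{1/4\le|x|\le1/2}v^r>\max_{|x|=1}v^r. \tag{16}
$$

By scaling, $H^1$ functions on $A_0$ extend into the hole with their Dirichlet integral increased by at most a fixed factor. So the Sobolev–Poincaré constants of $A_0$ are bounded independently of $r$. Moser iteration then gives $\|\psi_g\|_\infty\le C\|g\|_N$ uniformly in $r$. By (14), $v^r$ is bounded in $L^{N/(N-1)}$.

Also $\bar m$ is bounded, and $\|\bar m+\beta\|_{L^1(A_0)}\le(1+\beta)r$. By local estimates, every sequence $r\to0$ has a subsequence along which $v^r\to v^0$ locally in $C^1$ on $\overline{B_1}\setminus\{0\}$. The limit satisfies
$$
\Delta v^0=\beta\ \text{ in }B_1\setminus\{0\},\qquad \partial_{\mathbf n}v^0=0\ \text{ on }\partial B_1,\qquad v^0\in L^{N/(N-1)}(B_1).
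$$
Write $s=|x|$. A spherical harmonic coefficient of $v^0$ of degree $l\ge1$ is a multiple of
$$
s^l+\frac l{l+N-2}\,s^{2-N-l}.
$$
The integrability of $v^0$ forces this multiple to be zero. So $v^0$ is radial, and $s^{N-1}(v^0)'=-\beta(1-s^N)/N<0$ for $s<1$. This proves (16).

Fix a small $r$. For small $\varepsilon$, inequality (16) holds with $u_\varepsilon$ in place of $v^r$. The shell $\{1/4\le|x|\le1/2\}$ has measure greater than $\delta$, so the level defining $D_\varepsilon$ is at least the minimum of $u_\varepsilon$ on that shell. Hence $\overline{D_\varepsilon}$ misses the unit sphere.

The rest of $\partial\Omega_\varepsilon$ has area at most $C_Nr^{N-1}$. Therefore
$$
\frac{\mathcal H^{N-1}(\partial D_\varepsilon\cap\partial\Omega_\varepsilon)}{\delta^{(N-1)/N}}\le C_N\,r^{(N-1)^2/N},
$$
which tends to $0$ with $r$. ∎
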